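\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem*{Theo*}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\YY}{\mathcal{Y}}

\title{Kashaev's recurrence, $C^{(1)}_2$ loops and two six-vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Melotti's theorem: the solution of Kashaev's
  recurrence is the partition function of taut $C^{(1)}_2$ loop
  configurations, with one monomial for each configuration. We write the
  loop model as a product of two six-vertex models. For one such model
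  the cube flip has three cases, with at most two terms on each side,
  and the required identities come from inverting a symmetric
  $3\times 3$ matrix. A triangularity argument then restores the
  connections between paths. Finally, a single substitution shows that
  different configurations have different monomials.
\end{abstract}

\section{Introduction}

The star-triangle transformation of the Ising model was recast by Kashaev
\cite{Kashaev} as one relation between eight numbers placed at the
corners of a cube. Throughout, $\{i,j,k\}=\{1,2,3\}$. For a positive
function on $\Z^3$ and a point $x$, we write
\[
  g=g_x,\qquad g_i=g_{x+e_i},\qquad g'_i=g_{x+e_j+e_k},\qquad
  g'=g_{x+e_1+e_2+e_3},
\]
so that a prime denotes the opposite corner. To the six faces of the cube
we attach
\[
  X_i=\sqrt{gg'_i+g_jg_k},\qquad X'_i=\sqrt{g'g_i+g'_jg'_k}.
\]
\emph{Kashaev's recurrence} determines the top corner from the seven
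others:
\begin{equation}\label{eq:rec}
  g^2g'=2g_1g_2g_3+g\,(g_1g'_1+g_2g'_2+g_3g'_3)+2X_1X_2X_3 .
\end{equation}

Several recurrences of this kind are solved by partition functions. The
octahedron recurrence counts perfect matchings \cite{Speyer}, the cube
recurrence counts groves \cite{CarrollSpeyer}, and the hexahedron
recurrence counts double dimers \cite{KP}. Kenyon and Pemantle asked what
the monomials of \eqref{eq:rec} count. Melotti \cite{Melotti} answered
with the two-color $C^{(1)}_2$ loop model of Warnaar and Nienhuis
\cite{WN}. His result is the following; it is stated in full as
Theorems~\ref{theo:sum} and~\ref{theo:mono} of Section~\ref{sec:taut}.

\begin{Theo*}[Melotti]
  Let initial values be given on the surface obtained by removing a
  finite pile of cubes from the corner $\R_-^3$. The value of the
  solution of \eqref{eq:rec} at the origin is the total weight of the
  taut $C^{(1)}_2$ loop configurations on that surface. This sum is a
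  Laurent polynomial in vertex and face variables, and its monomials are
  in bijection with the taut configurations.
\end{Theo*}

Like the proof in \cite{Melotti}, ours adds the missing cubes one at a
time. That proof has two long steps, and we replace both.

The first is the invariance of the partition function when a cube is
added. In \cite{Melotti} this rests on a table of the two-colored
configurations of a hexagon, in seven classes with up to seven terms on a
side, and on an appendix of computations. We never list these
configurations. The loop model is a product of two six-vertex models, and
for one factor we only have to choose the height of the center of the
hexagon. The second step is the reconstruction of a configuration from
its monomial. In \cite{Melotti} it uses a peeling procedure and a lemma
on the boundary angles of lozenge graphs. We substitute for $g$ a
function that takes one value on a quadrant and another value outside,
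which isolates any chosen face.

The ingredients have a history. Orienting loops to obtain a vertex model
goes back to Baxter, Kelland and Wu \cite{BKW}. Our
Lemma~\ref{le:product} is a variant of Melotti's correspondence between
loops and double dimers, and he already relates his cube flip to the
dimer moves of \cite{KP}. Local Yang-Baxter equations for free-fermionic
six-vertex weights appear in work of Korepanov \cite{Korepanov}. The link
between \eqref{eq:rec} and minors of symmetric matrices is developed in
\cite{KPminors,Leaf}. Recovering connections from products of two
partition functions is an idea from the theory of Temperley-Lieb
immanants and double dimers \cite{RS,KW,Lam}; here it is applied to two
colors at once. The quadrant substitution is a relative of the corner
sums used for the octahedron recurrence \cite{RR,Speyer}. None of these
results is assumed below.

The remaining sections go as follows.
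\begin{itemize}
\item Section~\ref{sec:loops} factors the loop model into two six-vertex
  models. The double dimer formula of \cite{Melotti} is a by-product.
\item Section~\ref{sec:flip} proves invariance under the cube flip, first
  for arrows and then for loops.
\item Section~\ref{sec:taut} solves the recurrence and identifies its
  monomials.
\end{itemize}

\section{Free-fermionic loops and six-vertex models}
\label{sec:loops}

\subsection{The two models}

Let $G$ be a quadrangulation of a surface, possibly with boundary. We
name the corners of a face $x,u,y,v$, in cyclic order.

\begin{Def}
  A \emph{tile} on a face consists of two arcs that join its four sides
  in pairs. Each arc is blue or red, and arcs of the same color do not
  cross. A \emph{loop configuration} $\sigma$ is a choice of a tile on
  every face, such that the colors match across edges. The arcs assemble
  into closed \emph{loops} and open \emph{paths}, and $N_\sigma$ is the
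  number of loops.
\end{Def}

Every face $f$ carries positive numbers $A,B,C$ with $A^2+B^2=C^2$. There
are five types of tiles, each with two colorings, and their weights are:
\begin{center}
  \begin{tabular}{c|l|l|c}
    type & arcs & colors & weight $w_f$\\ \hline
    1 & turn around $u$ and $v$ & equal & $A^2$\\
    2 & turn around $x$ and $y$ & equal & $B^2$\\
    3 & turn around $u$ and $v$ & different & $AC$\\
    4 & turn around $x$ and $y$ & different & $BC$\\
    5 & cross & different & $AB$
  \end{tabular}
\end{center}
When $G$ is finite, we set $w(\sigma)=2^{N_\sigma}\prod_f w_f(\sigma)$.

The four sides of a face have three \emph{splittings} into two pairs. We
label them by $A$, $B$ and $C$:
\[
  A:\ \{xu,xv\},\{yu,yv\},\qquad
  B:\ \{ux,uy\},\{vx,vy\},\qquad
  C:\ \{xu,yv\},\{uy,vx\}.
\]
The arcs of a tile define a splitting. The table shows that \emph{the
  weight of a two-colored tile is the product of the labels of the two
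  other splittings.}

\begin{Def}
  A \emph{six-vertex configuration} $\alpha$ puts an arrow across each
  edge of $G$, so that two arrows enter and two arrows leave each face.
  The weight $W_f(\alpha)$ is the label of the splitting of $f$ into
  incoming and outgoing sides. For finite $G$ and given arrows $s$ on the
  boundary edges, $\ZZ_G(s)$ is the sum of $\prod_f W_f(\alpha)$ over all
  $\alpha$ that extend $s$.
\end{Def}

\subsection{The product formula}

Let $s$ and $t$ be two choices of boundary arrows. We say that a loop
configuration \emph{fits} $(s,t)$ if its blue boundary edges are exactly
those where $s$ and $t$ agree, and each of its paths joins an inward
arrow of $s$ to an outward arrow of $s$.

\begin{Le}\label{le:product}
  For finite $G$, we have
  $\displaystyle \ZZ_G(s)\,\ZZ_G(t)=\sum_{\sigma\text{ fits }(s,t)}w(\sigma)$.
\end{Le}

\begin{proof}
  Given $\sigma$ that fits $(s,t)$, orient its paths according to $s$ and
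  its loops arbitrarily. This accounts for the factor $2^{N_\sigma}$. Let
  $\alpha$ be the resulting arrows, and let $\beta$ be the same arrows
  with the red ones reversed. These are six-vertex configurations
  extending $s$ and $t$.

  Conversely, fix such a pair $(\alpha,\beta)$. Color an edge blue if its
  two arrows agree, and red otherwise. Call a tile \emph{admissible} if
  it has these colors and each arc joins an incoming side of $\alpha$ to
  an outgoing one. The oriented configurations that give $(\alpha,\beta)$
  are obtained by choosing an admissible tile on each face independently.
  It remains to see that the admissible tiles on $f$ have total weight
  $W_f(\alpha)W_f(\beta)$.

  If $\alpha$ and $\beta$ have the same splitting at $f$, all four sides
  have the same color. For splitting $A$ only type 1 is admissible, for
  $B$ only type 2, and for $C$ both. The totals are $A^2$, $B^2$ and
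  $A^2+B^2=C^2$.

  If the splittings differ, each of the four combinations (in or out for
  $\alpha$, in or out for $\beta$) occurs on one side. So each color has
  one incoming and one outgoing side, and there is exactly one admissible
  tile. It is two-colored and its splitting is the third one, so its
  weight is $W_f(\alpha)W_f(\beta)$.
\end{proof}

\subsection{Double dimers}

This subsection is not used later. It shows that Lemma~\ref{le:product}
also yields \cite[Theorem~1]{Melotti}, through the classical dimer form
of the six-vertex model \cite{WuLin}.

The free-fermionic relations of \cite{Melotti} on positive weights
$w_1,\dots,w_5$ of the five types are $w_1w_4=w_3w_5$, $w_2w_3=w_4w_5$
and $w_5(w_1+w_2)=w_3w_4$. Put $A^2=w_1$, $B^2=w_2$ and $C^2=w_1+w_2$.
The relations give in turn $w_5=AB$, $w_3/w_4=A/B$ and $w_3w_4=ABC^2$, so
such weights are those of our table.

Draw a $4$-cycle in each face, with one vertex for each side. An edge of
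this cycle has weight $A/C$ if the two sides meet at $u$ or $v$, and
$B/C$ otherwise. Across each edge of $G$, join the two cycles by a
\emph{road} of weight $1$. Let $\ZZ_{\mathrm{dim}}$ be the total weight
of the perfect matchings of this graph.

\begin{Cor}
  If $G$ is a finite bipartite quadrangulation of a closed oriented
  surface, then
  $\sum_\sigma w(\sigma)=\big(\prod_f C_f^2\big)\,\ZZ_{\mathrm{dim}}^2$.
\end{Cor}

\begin{proof}
  Encode a choice of arrows $\alpha$ by the set of roads whose arrow has
  the black vertex on its left. The six-vertex rule says that at each
  face this set contains four roads, none, or two adjacent ones. These
  are exactly the sets that can be completed to a matching of the
  $4$-cycle. The completions have total weight $1$ for four roads,
  $(A^2+B^2)/C^2=1$ for none, and $A/C$ or $B/C$ for two. In each case
  this is $W_f(\alpha)/C$. Hence $\ZZ_G=\ZZ_{\mathrm{dim}}\prod_fC_f$,
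  and Lemma~\ref{le:product} concludes.
\end{proof}

\section{The cube flip}
\label{sec:flip}

In the rest of the paper the vertices carry positive numbers $g_z$, and
on each face we take
\begin{equation}\label{eq:param}
  A=\sqrt{g_xg_y},\qquad B=\sqrt{g_ug_v},\qquad
  C=X_f:=\sqrt{g_xg_y+g_ug_v}.
\end{equation}
We call $X_f$ the \emph{face variable}. In this section we consider one
cube whose values satisfy \eqref{eq:rec}.

\subsection{A symmetric matrix}

\begin{Le}\label{le:matrix}
  The following identities hold, and they remain true when primed and
  unprimed letters are exchanged:
  \begin{align}
    gX'_i&=g_iX_i+X_jX_k, \label{eq:a}\\
    \frac{g_1g_2g_3+X_1X_2X_3}{g}&=\frac{g'_1g'_2g'_3+X'_1X'_2X'_3}{g'}.
    \label{eq:b}
  \end{align}
\end{Le}

\begin{proof}
  Let $M$ be the symmetric $3\times3$ matrix with $M_{ii}=g_i$ and
  $M_{jk}=-X_i$, and define $M'$ likewise with primed letters. Since
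  $X_i^2=gg'_i+g_jg_k$,
  \[
    -\det M=2g_1g_2g_3+g\,(g_1g'_1+g_2g'_2+g_3g'_3)+2X_1X_2X_3 ,
  \]
  so \eqref{eq:rec} says that $\det M=-g^2g'$. The adjugate $K$ of $M$
  has entries $K_{ii}=-gg'_i$ and $K_{jk}=g_iX_i+X_jX_k>0$. Jacobi's
  identity $K_{jj}K_{kk}-K_{jk}^2=M_{ii}\det M$ gives
  $K_{jk}^2=(gX'_i)^2$, which is \eqref{eq:a}.

  Thus $K=-gM'$, and $\det K=(\det M)^2$ gives $\det M'=-g\,(g')^2$. This
  is \eqref{eq:rec} with primed and unprimed letters exchanged, so
  \eqref{eq:a} also holds after the exchange. By the two versions of
  \eqref{eq:rec}, both sides of \eqref{eq:b} equal
  $\frac12\big(gg'-\sum_ig_ig'_i\big)$.
\end{proof}

\subsection{Flipping arrows}

Let $H$ consist of the three lower faces of the cube and $H'$ of the
three upper faces; see Figure~\ref{fig:flip}. They have the same boundary
hexagon, in which $g_i$ is adjacent to $g'_j$ whenever $i\neq j$. The
$i$-th face of $H$ has diagonals $\{g,g'_i\}$ and $\{g_j,g_k\}$, and
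$H'$ is described by exchanging primes.

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[scale=1.25]
    \foreach \d in {0,4.2}{
      \begin{scope}[xshift=\d cm]
        \draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
        \node at (90:1.22) {$g_1$};   \node at (270:1.22) {$g'_1$};
        \node at (210:1.25) {$g_2$};  \node at (30:1.25) {$g'_2$};
        \node at (330:1.25) {$g_3$};  \node at (150:1.25) {$g'_3$};
      \end{scope}}
    \foreach \a in {90,210,330}{\draw (0,0)--(\a:1);}
    \node[fill=white,inner sep=1.5pt] at (0,0) {$g$};
    \node at (270:.55) {$X_1$}; \node at (30:.55) {$X_2$};
    \node at (150:.55) {$X_3$};
    \begin{scope}[xshift=4.2cm]
      \foreach \a in {30,150,270}{\draw (0,0)--(\a:1);}
      \node[fill=white,inner sep=1.5pt] at (0,0) {$g'$};
      \node at (90:.55) {$X'_1$}; \node at (210:.55) {$X'_2$};
      \node at (330:.55) {$X'_3$};
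    \end{scope}
  \end{tikzpicture}
  \caption{The hexagons $H$ (left) and $H'$ (right).}
  \label{fig:flip}
\end{figure}

On a disk, a six-vertex configuration is the same as a \emph{height
  function} on the vertices, up to an additive constant: the height is
greater by $1$ on the left of each arrow than on its right. Call a
diagonal \emph{level} if its two ends have the same height. Then
\[
  W_f=\begin{cases}
    \sqrt{g_xg_y}&\text{if $xy$ is the only level diagonal of $f$,}\\
    \sqrt{g_ug_v}&\text{if $uv$ is the only level diagonal of $f$,}\\
    X_f&\text{if both diagonals are level.}
  \end{cases}
\]

\begin{Le}\label{le:ice}
  For all boundary arrows $s$, we have $\ZZ_H(s)/g=\ZZ_{H'}(s)/g'$.
\end{Le}

\begin{proof}
  Both sides vanish unless exactly three arrows of $s$ point inward. In
  that case $s$ defines heights $p_i$ at $g_i$ and $p'_i$ at $g'_i$, with
  $|p_i-p'_j|=1$ for $i\ne j$. Only the height of the center remains to
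  be chosen.

  \emph{Both triples $p$ and $p'$ are constant.} The center of $H$ has
  two possible heights. The height $p'_1$ contributes $X_1X_2X_3$ and the
  other contributes $g_1g_2g_3$. The same holds for $H'$ with primes
  exchanged, so the claim is \eqref{eq:b}.

  \emph{Exactly one triple is constant.} By symmetry we may assume that
  it is $p$, and that $p'_i\neq p'_j=p'_k$. The center of $H$ has height
  $p'_i$ or $p'_j$, and the center of $H'$ has height $p_1$. Hence
  \[
    \ZZ_H(s)=X_i\sqrt{g_ig_k}\sqrt{g_ig_j}+\sqrt{g_jg_k}\,X_jX_k,
    \qquad
    \ZZ_{H'}(s)=X'_i\sqrt{g'g_j}\sqrt{g'g_k},
  \]
  and the claim is \eqref{eq:a}.

  \emph{Neither triple is constant.} Any two entries of $p$ differ by $0$
  or $2$, so we may assume $p_i\neq p_j=p_k$. Then $p'_j$, $p'_k$ and the
  height of the center of $H$ all equal $(p_i+p_j)/2$, and $p'_i$ does
  not. Hence $\ZZ_H(s)/g=\sqrt{g_jg_kg'_jg'_k}$. Since
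  $p'_i\neq p'_j=p'_k$, the same argument gives the same value for
  $\ZZ_{H'}(s)/g'$.
\end{proof}

\subsection{Flipping loops}

Number the boundary edges $1,\dots,6$ in cyclic order. A \emph{pattern}
is a partition of these edges into three pairs, each blue or red, such
that no two pairs of the same color are interlaced. The three paths of a
loop configuration on $H$ or $H'$ define a pattern, and the pattern
decides whether the configuration fits $(s,t)$. Let $L_H(\pi)$ be the
total weight of the loop configurations on $H$ with pattern $\pi$, and
define $L_{H'}(\pi)$ likewise.

\begin{Prop}\label{prop:flip}
  For every pattern $\pi$, we have $L_H(\pi)/g^2=L_{H'}(\pi)/(g')^2$.
\end{Prop}

\begin{proof}
  Let $\Delta(\pi)$ be the difference of the two sides. By
  Lemmas~\ref{le:product} and~\ref{le:ice},
  \begin{equation}\label{eq:tri}
    \sum_{\rho\text{ fits }(s,t)}\Delta(\rho)=0\qquad\text{for all }s,t.
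  \end{equation}
  Call the smaller element of a pair its \emph{opener}, and let $|\pi|$
  be the sum of the three openers of $\pi$. A pattern is determined by
  the colors of the edges and its set of openers: match the parentheses
  within each color.

  Given $\pi$, let $s$ point inward exactly at its openers, and let $t$
  be $s$ reversed on its red edges. Then $\pi$ fits $(s,t)$. If $\rho$
  also fits $(s,t)$, it gives the edges the same colors, and each of its
  pairs contains exactly one opener of $\pi$. Therefore
  $|\rho|\le|\pi|$, with equality only if the openers are the same, that
  is, only if $\rho=\pi$. By \eqref{eq:tri} and induction on $|\pi|$, we
  get $\Delta(\pi)=0$.
\end{proof}

This is the Yang-Baxter equation of the loop model, which underlies
\cite[Theorem~2]{Melotti}.

\section{Taut configurations and the solution of the recurrence}
\label{sec:taut}

\subsection{Surfaces and boundary conditions}

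Let $U_0=\R_-^3$. A \emph{regular stepped solid} $U$ is a union of all
but finitely many of the unit cubes of $U_0$ that is stable under the
translations by $-e_1$, $-e_2$ and $-e_3$. The unit squares of
$\partial U$ form a quadrangulation $G(U)$ of the plane, with vertex set
$V(U)$ and degrees at most $6$. Given positive values $(g_z)_{z\in V(U)}$,
recurrence \eqref{eq:rec} defines $g$ at the top corner of every missing
cube, and so we obtain a value $g_{(0,0,0)}$.

On each face we take for $x$ the lowest corner and for $y$ the highest
one. The \emph{standard tile} is the blue tile of type 1, whose arcs run
parallel to $xy$. Let $\sigma_0$ be the configuration on $G(U_0)$ made of
standard tiles. The surface $\partial U_0$ consists of three quadrants.
Each curve of $\sigma_0$ comes from infinity along the diagonal direction
of one quadrant, crosses a coordinate axis, and returns to infinity in
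another quadrant.

\begin{Def}
  A loop configuration on $G(U)$ is \emph{taut} if it agrees with
  $\sigma_0$ outside finitely many faces, and its paths join the ends at
  infinity in the same pairs as those of $\sigma_0$.
\end{Def}

Call a face \emph{flat} if it lies in a coordinate plane. All but
finitely many faces of $G(U)$ are flat. The argument for the next lemma
is the one of \cite{CarrollSpeyer,Melotti}.

\begin{Le}\label{le:flat}
  A taut configuration has the standard tile on every flat face.
\end{Le}

\begin{proof}
  Otherwise, take a lowest flat face $f$ with a nonstandard tile, say in
  the plane spanned by $e_1,e_2$. For $m,n\ge0$ not both zero, the square
  $f-me_1-ne_2$ is a face of $G(U)$ and carries the standard tile. So the
  two lower sides of $f$ are blue and lead to two ends in the same
  quadrant. By tautness, the tile on $f$ does not join these sides. Its
  two arcs are then both blue, so they do not cross, and the tile is
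  standard after all.
\end{proof}

It follows that there are finitely many taut configurations on $G(U)$,
and that $\sigma_0$ is the only one on $G(U_0)$. Every loop visits a face
that is not flat, so $N_\sigma$ is finite.

\subsection{The partition function}

With the weights \eqref{eq:param}, the \emph{monomial} of a taut
configuration and the partition function are
\[
  m(\sigma)=\prod_fw_f(\sigma)\prod_{z\in V(U)}g_z^{-2},
  \qquad
  \YY(U)=\sum_{\sigma\text{ taut}}2^{N_\sigma}m(\sigma).
\]
The product is read by collecting the exponent of each vertex variable
and each face variable. In $\sigma_0$, the origin lies on three of the
diagonals $xy$ and every other vertex lies on two. Hence
$m(\sigma_0)=g_{(0,0,0)}$, and every $m(\sigma)$ has finitely many
nonzero exponents.

\begin{Theo}\label{theo:sum}
  For every regular stepped solid $U$ and all positive initial values on
  $V(U)$, we have $g_{(0,0,0)}=\YY(U)$.
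\end{Theo}

\begin{proof}
  We use induction on the number of missing cubes. If there is none, then
  $\YY(U_0)=m(\sigma_0)=g_{(0,0,0)}$.

  Otherwise, add a lowest missing cube to $U$, and give its top corner
  the value prescribed by \eqref{eq:rec}. We obtain a regular stepped
  solid $U'$ with the same solution $g_{(0,0,0)}$, and $G(U')$ is $G(U)$
  with a hexagon $H$ replaced by $H'$. Fix the tiles outside the hexagon
  and the pattern $\pi$ inside it. These data decide whether the
  configuration is taut, and how many of its loops are not contained in
  the hexagon. When it is taut, summing over the inside gives a common
  factor times $L_H(\pi)/g^2$ for $U$, and times $L_{H'}(\pi)/(g')^2$ for
  $U'$. By Proposition~\ref{prop:flip},
  $\YY(U)=\YY(U')=g_{(0,0,0)}$.
\end{proof}

\subsection{Monomials}

\begin{Theo}\label{theo:mono}
  Regard the initial values on a regular stepped solid $U$ as formal
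  variables. Then:
  \begin{enumerate}
  \item $g_{(0,0,0)}$ is a Laurent polynomial in the vertex variables and
    the face variables of $G(U)$;
  \item vertex variables have exponents in $\{-2,\dots,4\}$, and face
    variables have exponents in $\{0,1\}$;
  \item $\sigma\mapsto m(\sigma)$ is a bijection from the taut
    configurations to the monomials of this polynomial;
  \item the coefficient of $m(\sigma)$ is $2^{N_\sigma}$.
  \end{enumerate}
\end{Theo}

\begin{proof}
  A tile gives a corner the exponent $\frac12$ if the two sides at that
  corner have different colors, and the exponent $0$ or $1$ otherwise.
  Around a vertex there are at most six faces and an even number of color
  changes. Also, $X_f$ occurs only in $w_f$. With
  Theorem~\ref{theo:sum}, this proves the first two items. For the last
  two, we must show that $m(\sigma)=m(\tau)$ implies $\sigma=\tau$.

  The variable $X_f$ occurs exactly when the tile on $f$ has type 3 or 4.
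  So the weights $w_f(\sigma)$ and $w_f(\tau)$ both lie in $\{AC,BC\}$ or
  both lie in $\{A^2,AB,B^2\}$. Their ratio is $(A/B)^{n_f}$ for an
  integer $n_f$, which vanishes exactly when the two types agree. Only
  finitely many $n_f$ are nonzero, and $m(\sigma)=m(\tau)$ gives
  \begin{equation}\label{eq:ratio}
    \prod_f\left(\frac{g_xg_y}{g_ug_v}\right)^{n_f}=1 .
  \end{equation}
  Fix a face $f_0$, say parallel to $e_1$ and $e_2$, with highest corner
  $(a,b,c)$. Substitute
  \[
    g_z=2\quad\text{if }z_1\ge a\text{ and }z_2\ge b,
    \qquad g_z=1\quad\text{otherwise}.
  \]
  The ratio $g_xg_y/(g_ug_v)$ becomes $2$ on the unit squares
  $f_0+ne_3$, $n\in\Z$, and $1$ on all other unit squares of the lattice.
  Since $U$ is stable under $-e_3$, the only square $f_0+ne_3$ in
  $\partial U$ is $f_0$. So \eqref{eq:ratio} reads $2^{n_{f_0}}=1$.

  Thus $\sigma$ and $\tau$ have the same type on every face. A tile is
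  determined by its type and the color of one side. The two
  configurations agree far from the origin, so, passing from each face to
  its neighbors, they agree everywhere.
\end{proof}

\begin{Rk}
  The relations $X_f^2=g_xg_y+g_ug_v$ create no ambiguity in the list of
  monomials. Their right-hand sides are irreducible polynomials, no two
  of them proportional, so no nonempty product of distinct ones is a
  square in $\mathbb{Q}(g)$. By Kummer theory, the products of distinct
  face variables are linearly independent over $\mathbb{Q}(g)$. The
  expansion with face exponents in $\{0,1\}$ is therefore unique.
\end{Rk}

\end{document}
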